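\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\A}[1]{\textbf{(#1)}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title{The range of the Stroock--Varadhan theorem\\ for degenerate diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which degenerate diffusions are unique in law for every continuous, positive definite noise coefficient. For the system $dV=\sigma(t,V,X)dW$, $dX=F(V)dt$, with $F$ continuous and semialgebraic, we prove that this holds if and only if the increments of $F$ have the same order on the two sides of every point. Thus uniqueness fails for $F(v)=v^+$, and for the increasing function equal to $v$ on the right and to $v^3$ on the left. In any dimension it holds under a doubling condition that covers all bi-Lipschitz and quasisymmetric $F$. For general vector fields with no hypoellipticity assumption, it holds throughout a Denjoy--Carleman class if and only if the class is quasianalytic.
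\end{abstract}

\section{Introduction}

\subsection{Martingale problem and continuous coefficients}

By the theorem of Stroock and Varadhan \cite{SV79}, a continuous, positive definite covariance determines the law of a diffusion. When the noise acts in some directions only, the same question arises for operators
\begin{equation}\label{gen}
L=A_0+\frac12\sum_{i,j=1}^q a_{ij}(z)A_iA_j,\qquad z\in\R^n,
\end{equation}
where $A_0,\dots,A_q$ are vector fields. Time may be one of the coordinates. We say that the fields \emph{have the Stroock--Varadhan property} \A{SV} if, for every continuous, symmetric, positive definite $a$ and every starting point, the martingale problem for $L$ has a unique solution up to explosion.

The question has mostly been studied for Kolmogorov chains, in which a noisy component drives a second one, the second drives a third, and so on. Menozzi \cite{Men10} obtained uniqueness for H\"older $a$ by combining the method of Bass and Perkins \cite{BP09} with the parametrix of \cite{DM10}. Continuous $a$ was reached by Brunick \cite{Bru11}, Priola \cite{Pri13} and Menozzi \cite{Men14}. All these results compare the process with a nondegenerate Gaussian one. They therefore require the drift to be linear and hypoelliptic, or each link of the chain to have a H\"older continuous Jacobian of full rank. The recent Krylov and Harnack estimates for measurable $a$ \cite{HZ26,LMM26} also concern a linear link.

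It is not clear from these works whether uniqueness needs any such condition. Lipschitz coefficients need none, and coupling methods handle dependence on the past for H\"older exponents above $1/2$ \cite{KS18}. The known counterexamples for chains use a drift with a Peano singularity in a noiseless variable \cite{CdR16,CM17}, and that of Nadirashvili \cite{Nad97} uses a discontinuous covariance. We know of no published counterexample with Lipschitz fields and continuous, positive definite $a$.

We show that \A{SV} fails for some of the simplest two-component systems. The obstruction is not the vanishing of the Jacobian, nor a lack of differentiability. It is an imbalance between the strengths of the link on the two sides of a point.

Let us describe the mechanism for $dX=V^+dt$. While $V<0$, the variable $X$ is frozen, so the diffusion coefficient can read digits of $X$ that are very fine compared with $|V|$. It uses them to modulate slightly the times at which $V$ returns to $0$. While $V>0$, this modulation is turned into a small bias in a coarser digit of $X$. A majority vote over many digits restores a reliable signal. In this way a sign is passed from infinitely small scales to large ones by perturbations whose amplitude tends to zero. Both signs give solutions.

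The vote across scales is an idea of Bramson and Kalikow \cite{BK93}, from the theory of $g$-measures. The accumulation of small biases is that of Riesz products, as in the singular parabolic measures of Fabes and Kenig \cite{FK81}.

\subsection{Setting and main results}

We first consider
\begin{equation}\label{sys}
dV_t=\sigma(t,V_t,X_t)\,dW_t,\qquad dX_t=F(V_t)\,dt,
\end{equation}
with a continuous \emph{link} $F:\R^d\to\R^N$ and $a=\sigma\sigma^*$. This is \eqref{gen} with $A_0=\partial_t+F(v)\cdot\nabla_x$ and $A_i=\partial_{v_i}$, and we say that $F$ has \A{SV} if these fields do. We use three assumptions.

\begin{description}
\item[(U)] \emph{Unbalanced link.} Here $d=N=1$. For some $v_0$, the function $F$ is nondecreasing and larger than $F(v_0)$ on a right neighbourhood of $v_0$, and for every $M>0$,
\[
\lim_{h\downarrow0}\ \frac{\sup_{0\le s\le Mh}|F(v_0-s)-F(v_0)|}{F(v_0+h)-F(v_0)}=0 .
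\]
\item[(D)] \emph{Doubling link.} Every point of $\R^d$ has a neighbourhood and a constant $K\ge1$ such that, for all $\xi\in\R^N$ and all balls $B\subset B'$ in that neighbourhood, of radii $r\le r'$,
\begin{equation}\label{D}
K^{-1}\Big(\frac r{r'}\Big)^{K}\osc_{B'}(\xi\cdot F)\le\osc_B(\xi\cdot F)\le K\Big(\frac r{r'}\Big)^{1/K}\osc_{B'}(\xi\cdot F).
\end{equation}
\item[(I)] \emph{Integrable fields.} The fields in \eqref{gen} are smooth. Let $\mathfrak g(z)$ be the value at $z$ of the Lie algebra they generate. Through every $z$ there passes a local submanifold $S$ to which all the $A_i$ are tangent, with $T_zS=\mathfrak g(z)$.
\end{description}

\begin{theorem}\label{T1}
Assume \A{U} and let $\delta>0$. There is a uniformly continuous $a$ on $\R^3$, smooth outside $\{v=v_0\}$ and with $|a-1|\le\delta$, such that uniqueness in law fails for \eqref{sys} from every starting point.
\end{theorem}

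\begin{theorem}\label{T2}
For all $d$ and $N$, a link satisfying \A{D} has \A{SV}.
\end{theorem}

Every quasisymmetric homeomorphism of $\R^d$ satisfies \A{D}. Indeed $\osc_B(\xi\cdot F)$ is then comparable to $|\xi|\operatorname{diam}F(B)$, and diameters are distorted by powers \cite[Chapter 11]{Hei01}. This includes all bi-Lipschitz maps, and some increasing functions with $F'=0$ almost everywhere \cite{BA56}.

The two theorems match on a natural class. If $F:\R\to\R$ is continuous and semialgebraic, then $|F(v\pm h)-F(v)|\sim c_\pm h^{\alpha_\pm(v)}$ as $h\downarrow0$, with $c_\pm>0$, unless $F$ is constant on that side of $v$. In that case we put $\alpha_\pm(v)=\infty$.

\begin{corollary}\label{C1}
A continuous semialgebraic $F:\R\to\R$ has \A{SV} if and only if $\alpha_+(v)=\alpha_-(v)$ for all $v$.
\end{corollary}

So $v$, $v^3$, $|v|$ and $|v|^{1/2}$ have \A{SV}, whereas $v^+$ and $v\mathbf 1_{v\ge0}+v^3\mathbf 1_{v<0}$ do not.

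We turn to general fields.

\begin{theorem}\label{T3}
Fields satisfying \A{I} have \A{SV}.
\end{theorem}

Let $(M_k)$ be a log-convex sequence with $M_0=1$ and $M_{k+1}\le C^{k+1}M_k$. The Denjoy--Carleman class $\mathcal C_M$ consists of the smooth functions satisfying $|\partial^\gamma f|\le C_f^{|\gamma|+1}|\gamma|!\,M_{|\gamma|}$ locally. It is \emph{quasianalytic} if its germs are determined by their Taylor series.

\begin{corollary}\label{C2}
All families of vector fields of class $\mathcal C_M$ have \A{SV} if and only if $\mathcal C_M$ is quasianalytic. In particular \A{SV} holds for all real analytic fields, and fails for some fields in each Gevrey class of order greater than one.
\end{corollary}

A chain of any length with analytic links therefore needs no rank condition. The drift of its noisy component may be any locally bounded Borel function, by Girsanov's theorem.

In the other direction, Theorem \ref{T1} applies to the smooth link equal to $2+e^{-1/v}$ for $v>0$ and to $2-e^{-1/v^2}$ for $v<0$. Its derivative is positive except at one point. The fields $\partial_v$ and $F\partial_x$ even span the plane everywhere. Hence H\"ormander's condition in the space variables does not suffice when $a$ depends on time.

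Theorem \ref{T1} is the main result. Theorem \ref{T2} rests on a new Calder\'on--Zygmund estimate, whereas Theorem \ref{T3} combines the known estimates of Rothschild and Stein with a localization argument. We assume continuity in time, so we do not recover the time-measurable coefficients of \cite{Bru11,Men14}. Nor do we characterize \A{SV} for each individual smooth link: the case $F(v)=e^{-1/|v|}$ is not decided here.

\section{Choice of the coefficient at one scale}

In this section and the next we assume \A{U}. After an affine change of $(t,v,x)$ that preserves $t$, we have $v_0=0$ and $F(0)=0$. Fix $h_*\in(0,1)$ such that $F$ is positive and nondecreasing on $(0,h_*]$, and $|F|\le F(h)$ on $[-h,h]$ for all $h\le h_*$. To a scale $h\le h_*$ we attach the frequencies
\[
\xi(h)=\frac1{2h^2F(h)},\qquad \omega(h)=\frac1{2h^2}.
\]
In these two sections, $C$ and the constants in $O(\cdot)$ are absolute.

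\subsection{Some estimates on local times and Green functions}

Let $a=1/(1+P)$ with $P$ continuous and $|P|\le1/2$. Take any solution of \eqref{sys}, from any starting point. The process $V$ is a time-changed Brownian motion, so its hitting time $\vartheta$ of $1$ is finite. For bounded Borel $\Psi$, the occupation formula defines a function $[\Psi]$ by
\[
\E\int_\vartheta^\infty e^{-t}\phi(V_t)\,(a\Psi)(t,V_t,X_t)\,dt=\int\phi(v)[\Psi](v)\,dv .
\]
The map $\Psi\mapsto[\Psi]$ is linear and positive.

Let $\Psi=\Psi(t,x)$ be $C^1$ and bounded together with its derivatives. It\^o's formula for $e^{-t}\phi(V_t)\Psi(t,X_t)$, with $\phi\in C_c^\infty(-1,1)$, gives
\begin{equation}\label{ode}
[\Psi]''=-2\big[(1+P)(\partial_t\Psi+F\partial_x\Psi-\Psi)\big]\qquad\text{on }(-1,1).
\end{equation}
For such $\Psi$ we use the $C^1$ version of $[\Psi]$.

Let $\cG(H)$ be the set of bounded, positive $C^1$ functions $g(x)$ with $|g'|\le\xi(H)g$. This set grows as $H$ decreases.

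\begin{lemma}\label{harnack}
If $H\le h_*$ and $g\in\cG(H)$, then $[g](0)>0$ and
\[
\big|[g](v)-[g](0)\big|\le C\,\frac{|v|}H\,[g](0),\qquad |v|\le H .
\]
\end{lemma}

\begin{proof}
Put $y(v)=[g](Hv)$. Then $y\ge0$, and \eqref{ode} gives $y''=ry$ on $[-1,1]$ with $|r|\le5$. Write $y=y(0)y_1+y'(0)y_2$ in terms of the fundamental solutions at $0$. These are bounded in $C^1$, and $y_2(v)=v+O(|v|^3)$. Positivity of $y$ at two small fixed points $\pm v$ yields $|y'(0)|\le Cy(0)$, and the estimate follows. Since $V$ returns to $0$ after $\vartheta$, the function $y$ is not identically zero. Hence $y(0)>0$.
\end{proof}

Fix $h\le h_*$ and set
\[
U(v)=\frac{F(hv\wedge h_*)}{F(h)}\quad(v\ge0),\qquad U(v)=0\quad(v<0).
\]
Thus $0\le U\le1$ on $[0,1]$ and $U\ge1$ on $[1,\infty)$. No uniform upper bound is available beyond $1$, because $F$ may be flat at $0$. Call $(k,l)\in\mathbb Z^2\setminus\{0\}$ \emph{admissible} if $kl\ge0$ and $|k|,|l|\le3$, and put $Q_{kl}=kU+l$.

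\begin{lemma}\label{green}
There are an absolute constant $C_0\ge2$, an interval $I_h\subset[1/C_0,C_0]$ and, for each admissible pair, a symmetric Green function $G_{kl}$ of $-\partial_v^2-iQ_{kl}$ on $\R$, such that
\begin{gather}
\|G_{kl}(\cdot,w)\|_\infty+\|\partial_vG_{kl}(\cdot,w)\|_2\le C\qquad(|w|\le C_0),\label{G1}\\
\sup_v\int_{I_h\cup[-2,-1]}|G_{kl}(v,w)Q_{kl}(w)|\,dw\le C,\label{G2}\\
\int_{I_h}U(v)\,|G_{10}(v,0)|\,dv=\frac14 .\label{G3}
\end{gather}
\end{lemma}

\begin{proof}
By conjugation we may assume $k,l\ge0$. Write $Q=Q_{kl}$, and let
\[
\mathcal E(\phi)=\int|\phi'|^2+Q|\phi|^2,\qquad R_{kl}(w)=\sup\{|\phi(w)|^2:\mathcal E(\phi)\le1\}.
\]
As $Q\ge1$ on $[1,\infty)$, we have $R_{kl}(w)\le C(1+|w|)$. The form $\int\phi'\bar\chi'-iQ\phi\bar\chi$ has modulus at least $\mathcal E(\phi)/\sqrt2$ on the diagonal. The Lax--Milgram lemma therefore gives a Green function $G$, which is symmetric and satisfies
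\[
|G(w,w)|\le\sqrt2\,R_{kl}(w),\qquad \mathcal E(G(\cdot,w))\le2R_{kl}(w).
\]
On each side of $w$, the function $|G(\cdot,w)|^2$ has second derivative $2|\partial_vG|^2\ge0$. It is $o(|v|)$ at infinity because $\partial_vG\in L^2$. So it is largest at $w$, and
\begin{equation}\label{GR}
|G(v,w)|\le\sqrt2\,R_{kl}(w).
\end{equation}
This proves \eqref{G1} for any fixed $C_0$.

Let $\psi=G_{10}(\cdot,0)$. It is constant on $(-\infty,0]$, so $\psi'(v)=-1-i\int_0^vU\psi$ for $v>0$. Since $\psi'\in L^2$, we have $\int_0^\infty U|\psi|\ge1$. Choose $v_1<v_2$ at which $\int_0^vU|\psi|$ equals $1/4$ and $1/2$, and put $I_h=[v_1,v_2]$. This gives \eqref{G3}.

On $(0,v_2]$ we have $|\psi'+1|\le1/2$. Together with $|\psi|\le|\psi(0)|\le C$, this gives $v_2\le4C$. As $U\le1$ on $[0,1]$, we also have $v_1\ge\min(1,1/(4C))$. These bounds fix $C_0$.

For $0<v\le v_2$ and $\phi$ of finite energy,
\[
\int_v^\infty\psi'\bar\phi'-iU\psi\bar\phi=-\psi'(v)\overline{\phi(v)} .
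\]
Taking $\phi=\psi$ bounds the energy of $\psi$ on $[v,\infty)$ by $\sqrt2|\psi'(v)\psi(v)|$. For general $\phi$, the Cauchy--Schwarz inequality then gives
\[
R_{10}(v)\le\sqrt2\,|\psi(v)|/|\psi'(v)|\le3|\psi(v)| .
\]
If $k\ge1$, then $R_{kl}\le R_{10}$. So \eqref{GR} and \eqref{G3} bound the contribution of $kU$ to \eqref{G2}. The contribution of $l$ is bounded by \eqref{G1}.
\end{proof}

\subsection{The perturbation at scale $h$ and the associated bias}

Fix a nonzero $\phi_-\in C_c^\infty(-2,-1)$ with $0\le\phi_-\le1$. With $\mu=e^{i\pi/4}$ we have $G_{0,-1}(v,w)=e^{-\mu|v-w|}/(2\mu)$. For $v>0$, put
\[
\Gamma(v)=-i\int G_{0,-1}(v,w)\phi_-(w)\,dw=\frac{-ie^{-\mu v}}{2\mu}\int e^{\mu w}\phi_-(w)\,dw .
\]
The last integral is nonzero, since the argument of its integrand varies by less than $1$. Thus $|\Gamma|$ is bounded below on $(0,C_0]$.

By \eqref{G3}, we can choose a complex-valued $\phi_+\in C_c^\infty(I_h)$, depending on $h$, with $|\phi_+|\le1$ and
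\begin{equation}\label{kappa}
\re\int iU(v)G_{10}(v,0)\Gamma(v)\overline{\phi_+(v)}\,dv\ge8\kappa .
\end{equation}
Here $\kappa\in(0,1)$ is absolute. For a function $b(x)$ with bounded continuous derivative and $|b|\le1$, define
\[
P_{h,b}(t,v,x)=\re\big(\phi_+(v/h)\,e^{i(\xi(h)x+\omega(h)t)}\big)+\phi_-(v/h)\,b(x)\cos(\omega(h)t).
\]
This function is bounded by $1$ and supported in $h/C_0\le|v|\le C_0h$.

The next lemma says that if $b$ is usually close to a sign $\beta$, then $\cos(\xi(h)X)$ is biased towards $\beta$.

\begin{lemma}\label{bias}
There is an absolute $\delta_0\in(0,1/4)$ with the following property. Let $0<\varepsilon\le\delta_0$, $m=\varepsilon^{-6}$, $m^2h\le h_*$, $\beta=\pm1$ and $g\in\cG(m^2h)$. Assume that
\begin{gather}
P=\varepsilon P_{h,b}\ \text{ for }h/m\le|v|\le2mh,\qquad \sup_{[-2mh,0]}|F|\le m^{-2}F(h),\label{H1}\\
[g(1-\beta b)]\le\delta_0[g](0)\quad\text{on }[-2h,-h].\label{H2}
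\end{gather}
Then $\beta\,[g\cos(\xi(h)x)](0)\ge\kappa\varepsilon^2[g](0)$.
\end{lemma}

\begin{proof}
Take $\delta_0$ so small that $m>2C_0$. Normalize $[g](0)=1$. Put $e_{kl}=e^{i(k\xi(h)x+l\omega(h)t)}$ and
\[
y_{kl}(v)=[ge_{kl}](hv),\qquad s_{kl}(v)=\varepsilon[P_{h,b}\,ge_{kl}](hv).
\]
By Lemma \ref{harnack}, $|y_{kl}|\le y_{00}=1+O(1/m)$ on $[-2m,2m]$. For an admissible pair, \eqref{ode} becomes
\begin{equation}\label{mode}
-y_{kl}''-iQ_{kl}y_{kl}=iQ_{kl}s_{kl}+r_{kl},\qquad\|r_{kl}\|_{L^1(-2m,2m)}\le C/m .
\end{equation}
Indeed, the remainder has three parts. The term coming from $Fg'-g$ is $O(m^{-4})$. The term coming from $F$ on $v<0$ is $O(m^{-2})$, by \eqref{H1}. The term coming from $P$ on $|v|<1/m$ is $O(1)$ on that interval.

Let $\zeta$ be a cutoff equal to $1$ on $[-m,m]$ and supported in $(-2m,2m)$, with $|\zeta'|\le C/m$ and $|\zeta''|\le C/m^2$. For $|v|\le C_0$, test \eqref{mode} against $\zeta G_{kl}(v,\cdot)$. By \eqref{G1}, the terms containing $\zeta'$ or $\zeta''$ are $O(m^{-1/2})$. Hence
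\begin{equation}\label{rep}
y_{kl}(v)=i\int G_{kl}(v,w)Q_{kl}(w)s_{kl}(w)\,dw+O(\varepsilon^3),\qquad|v|\le C_0 .
\end{equation}
The source $s_{kl}$ is supported in $I_h\cup[-2,-1]$. By \eqref{H2} and the identity $|b-\beta|=1-\beta b$,
\[
s_{kl}=\begin{cases}\frac\varepsilon2\big(\phi_+y_{k+1,l+1}+\overline{\phi_+}\,y_{k-1,l-1}\big)&\text{on }I_h,\\[2pt]
\frac{\varepsilon\beta}2\,\phi_-\,\big(y_{k,l+1}+y_{k,l-1}\big)+O(\varepsilon\delta_0)&\text{on }[-2,-1].\end{cases}
\]

We now use \eqref{rep} and \eqref{G2} three times. First, $s_{kl}=O(\varepsilon)$, so $y_{kl}=O(\varepsilon)$ on $[-C_0,C_0]$ for every admissible pair.

Second, $s_{21}$ involves the pairs $(3,2)$, $(1,0)$, $(2,2)$ and $(2,0)$, which are all admissible. The source $s_{0,-1}$ involves the admissible pairs $(1,0)$, $(-1,-2)$ and $(0,-2)$, and also $y_{00}$. Therefore, on $I_h$,
\[
y_{21}=O(\varepsilon^2+\varepsilon\delta_0),\qquad y_{0,-1}=\frac{\varepsilon\beta}2\,\Gamma+O(\varepsilon^2+\varepsilon\delta_0).
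\]

Third, $Q_{10}=U$ vanishes on $[-2,-1]$, so
\[
y_{10}(0)=\frac{\varepsilon^2\beta}4\int iU(w)G_{10}(w,0)\Gamma(w)\overline{\phi_+(w)}\,dw+O(\varepsilon^3+\varepsilon^2\delta_0).
\]
By \eqref{kappa}, $\beta\re y_{10}(0)\ge(2\kappa-C\delta_0)\varepsilon^2$. It suffices to take $\delta_0\le\kappa/C$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\paragraph{Step 1. The coefficient.}
Fix a small $\varepsilon_1\le\min(\delta_0,\delta/2)$. Given $H_1\le h_*$ and a sequence with $\varepsilon_{n+1}\in\{\varepsilon_n,\varepsilon_n/2\}$, set
\[
m_n=\varepsilon_n^{-6},\qquad\theta_n=\kappa\varepsilon_n^2/4,\qquad J_n=\lceil\theta_n^{-2}\log(1/\varepsilon_n)\rceil .
\]
The $n$th \emph{block} consists of the scales
\[
h_{n,j}=H_nm_n^{-2j}\quad(1\le j\le J_n),\qquad\text{and}\qquad H_{n+1}=h_{n,J_n}.
\]
Fix a smooth odd $\Theta:\R\to[-1,1]$ equal to $1$ on $[1,\infty)$. The majority vote of block $n$ is
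\[
b_n(x)=\Theta\big(S_n(x)/\theta_n\big),\qquad S_n(x)=\frac1{J_n}\sum_{j=1}^{J_n}\cos(\xi(h_{n,j})x).
\]
Each block reads the vote of the next, finer one:
\begin{equation}\label{coef}
P^\infty=\sum_{n\ge1}\varepsilon_n\sum_{j=1}^{J_n}P_{h_{n,j},\,b_{n+1}},\qquad a=\frac1{1+P^\infty}.
\end{equation}
The summands have disjoint supports. Since $m_{n+1}\ge m_n>2C_0$, the first condition in \eqref{H1} holds at every scale.

We choose the parameters so that $\varepsilon_n\to0$ and, with $\ell_n=\sup_{[-H_n,0]}|F|$,
\begin{equation}\label{left}
\ell_n\le m_n^{-2}F(H_{n+1}),\qquad \ell_n\|b_{n+1}'\|_\infty\le H_n^{-2}.
\end{equation}
This is where we use the imbalance of $F$. The ratio $H_n/H_{n+2}$ depends only on $\varepsilon_n$ and $\varepsilon_{n+1}$, and $\|b_{n+1}'\|_\infty\le C\xi(H_{n+2})/\theta_{n+1}$. So \eqref{left} holds once $\ell_n/F(H_{n+2})$ is below a threshold depending only on these two amplitudes. By \A{U}, there is $h^\sharp(\varepsilon)\in(0,h_*]$ such that $H_n\le h^\sharp(\varepsilon_n)$ implies \eqref{left} for both possible values of $\varepsilon_{n+1}$.

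Take $H_1=h^\sharp(\varepsilon_1)$. Put $\varepsilon_{n+1}=\varepsilon_n/2$ if $H_{n+1}\le h^\sharp(\varepsilon_n/2)$, and $\varepsilon_{n+1}=\varepsilon_n$ otherwise. Then $H_n\le h^\sharp(\varepsilon_n)$ for all $n$. Also $\varepsilon_n\to0$, because $H_n\to0$.

The series \eqref{coef} thus converges uniformly. Its terms are smooth and Lipschitz, and it is locally finite outside $\{v=0\}$. So $a$ has the stated regularity, and $|a-1|\le2\varepsilon_1\le\delta$.

\paragraph{Step 2. A sign propagates through all blocks.}
Fix $\beta=\pm1$ and $\nu\ge2$. Let $P^{\beta,\nu}$ be obtained from \eqref{coef} by keeping the blocks $n\le\nu$ and replacing $b_{\nu+1}$ by the constant $\beta$. Consider any solution for this coefficient. We prove the following two statements by downward induction on $n\le\nu$.
\begin{description}
\item[$(\mathrm a_n)$] At each scale $h$ of block $n$, condition \eqref{H2} holds for all $g\in\cG(m_n^2h)$.
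\item[$(\mathrm b_n)$] $[g(1-\beta b_n)](0)\le2\varepsilon_n^2[g](0)$ for all $g\in\cG(H_n)$.
\end{description}
Statement $(\mathrm a_\nu)$ is trivial.

Assume $(\mathrm a_n)$. Let $g_0=g\in\cG(H_n)$ and
\[
g_j=g_{j-1}\cdot\big(1-\theta_n\beta\cos(\xi(h_{n,j})x)\big).
\]
Successive frequencies have ratio at least $m_n^4$, and $\theta_n\le1/4$. Hence $g_j\in\cG(h_{n,j})$ by induction on $j$. By \eqref{left} and $(\mathrm a_n)$, Lemma \ref{bias} applies to $g_{j-1}$ at the scale $h_{n,j}$. It gives $[g_j](0)\le(1-4\theta_n^2)[g_{j-1}](0)$, so
\[
[g_{J_n}](0)\le e^{-4\theta_n^2J_n}[g](0).
\]
The function $1-\beta b_n$ is at most $2$ and vanishes where $\beta S_n\ge\theta_n$. Where $\beta S_n<\theta_n$, the inequality $\log(1-u)\ge-u-u^2$ for $|u|\le1/2$ gives $g_{J_n}\ge e^{-2\theta_n^2J_n}g$. Therefore
\[
[g(1-\beta b_n)](0)\le2e^{2\theta_n^2J_n}[g_{J_n}](0)\le2\varepsilon_n^2[g](0),
\]
which is $(\mathrm b_n)$.

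Now assume $(\mathrm b_{n+1})$ with $n<\nu$. Let $h$ be a scale of block $n$, let $m=m_n$, and let $g\in\cG(m^2h)\subset\cG(H_{n+1})$. Put $\Psi=g(1-\beta b_{n+1})$. Then
\[
0\le\Psi\le2g,\qquad|\Psi'|\le\big(2\xi(m^2h)+\|b_{n+1}'\|_\infty\big)g .
\]
Since $m^2h\le H_n$, equation \eqref{ode}, condition \eqref{left} and Lemma \ref{harnack} give
\[
|[\Psi]''|\le C(m^2h)^{-2}[g](0)\quad\text{on }[-mh,0].
\]
Compare $[\Psi]$ with its chord on this interval. For $-2h\le v\le0$ we get
\[
[\Psi](v)\le[\Psi](0)+\frac2m[\Psi](-mh)+\frac C{m^2}[g](0)\le\Big(2\varepsilon_{n+1}^2+\frac Cm\Big)[g](0).
\]
This is at most $\delta_0[g](0)$ if $\varepsilon_1$ was chosen below an absolute constant. So $(\mathrm a_n)$ holds, and the induction is complete.

\paragraph{Step 3. Two solutions.}
Apply $(\mathrm a_1)$ with $g=1$ and $h=h_{1,1}$. By Lemma \ref{harnack}, $[1-\beta b_2]\le\frac12[1]$ on $[-2h,-h]$. Integrating against $\phi_-(v/h)$, and writing $a^{\beta,\nu}=1/(1+P^{\beta,\nu})$, we obtain
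\begin{equation}\label{sign}
\E\int_\vartheta^\infty e^{-t}\phi_-(V_t/h)\Big(\beta b_2(X_t)-\frac12\Big)a^{\beta,\nu}(t,V_t,X_t)\,dt\ge0 .
\end{equation}

Fix a starting point. Solutions for $a^{\beta,\nu}$ exist by continuity. Their laws are tight, since $V$ has a bounded diffusion coefficient and $X$ is a continuous functional of $V$. For both signs, $a^{\beta,\nu}\to a$ uniformly as $\nu\to\infty$. Subsequential limits $\mathbb P^+$ and $\mathbb P^-$ therefore both solve the martingale problem for $a$.

Under either limit, $V$ crosses the level $1$ immediately after hitting it, so $\vartheta$ is an almost surely continuous functional of the path. Hence \eqref{sign} holds under $\mathbb P^\beta$, with $a$ in place of $a^{\beta,\nu}$. If $\mathbb P^+=\mathbb P^-$, adding the two inequalities gives
\[
\E\int_\vartheta^\infty e^{-t}\phi_-(V_t/h)\,a(t,V_t,X_t)\,dt\le0 .
\]
This contradicts the recurrence of $V$. \qed

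\section{Proof of Theorems \ref{T2} and \ref{T3} and of the corollaries}

\subsection{Localization and perturbation}

We use standard facts on conditioning and stopped martingale problems from \cite[Chapter 6]{SV79} and \cite[Section 4.6]{EK86}. In particular, a well-posed problem remains well posed when it is stopped on leaving an open set.

We also use the following criterion, for bounded continuous coefficients. Suppose that, for all $z$ and $f\in C_c^\infty$, the number $Gf(z)=\E\int_0^\infty e^{-t}f(Z_t)dt$ is the same for all solutions starting from $z$. Then the problem is well posed. Indeed, $Gf$ is continuous by tightness, so $G$ is a Borel kernel. Conditioning gives $\E\int_0^\infty t^ke^{-t}f(Z_t)dt=k!\,G^{k+1}f(z)$. These moments determine the one-dimensional marginals, and hence the law.

The next lemma needs no uniformity in the starting point. This matters under \A{I}, where the dimension of $S$ may jump.

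\begin{lemma}\label{local}
Let $L$ have continuous coefficients. Suppose that, for each $z$, the martingale problem starting from $z$ and stopped on leaving any sufficiently small ball around $z$ has a unique solution. Then uniqueness holds up to explosion.
\end{lemma}

\begin{proof}
It suffices to prove well-posedness for $\chi^2L$, where $\chi\in C_c^\infty$ equals $1$ on a large ball. At points where $\chi\ne0$, the hypothesis passes to $\chi^2L$ by a time change. A solution starting where $\chi=0$ is constant, by Gronwall's lemma.

Fix $f\in C_c^\infty$. Let $w(z)$ be the largest difference between the values of $\E\int_0^\infty e^{-t}f(Z_t)dt$ for two solutions starting from $z$. By tightness, $w$ is upper semicontinuous. It has compact support, so it attains its maximum at some $z$. Two solutions from $z$ agree up to the exit time $\tau>0$ from a small ball. Conditioning at $\tau$ gives $\max w\le\E[e^{-\tau}]\max w$. Hence $w=0$.
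\end{proof}

The following is the perturbation argument of \cite[Chapter 7]{SV79}. We use it in two settings: smooth fields on a torus, and the system \eqref{sys} with bounded $F$. For a constant matrix $\bar a$, let $\cR_{\bar a}f(z)=\E_z\int_0^\infty e^{-t}f(Z_t)dt$ be the resolvent of the corresponding diffusion.

\begin{lemma}\label{perturb}
Let $a_0$ be positive definite and $1<p<\infty$. Suppose that, for each $\bar a$ near $a_0$ and each $f\in C_c^\infty$, the function $u=\cR_{\bar a}f$ has the bounded continuous derivatives needed for It\^o's formula, and
\begin{equation}\label{CZ}
\|u\|_\infty+\sum_{i,j\ge1}\|A_iA_ju\|_p\le C_{\bar a}\|f\|_p .
\end{equation}
Then there is $\eta>0$ such that the martingale problem is well posed for every continuous $a$ with $\sup|a-a_0|\le\eta$.
\end{lemma}

\begin{proof}
Represent a solution $Z$ from $z$ by an It\^o equation, and let $\mu(f)=\E\int_0^\infty e^{-t}f(Z_t)dt$. Approximate $a(Z_t)$ by adapted step processes $a_t^k$ with finitely many steps and finitely many values, all within $\eta$ of $a_0$. Let $Z^k$ solve the equation with coefficient $a^k_t$ and the same Brownian motion. Then $Z^k\to Z$ locally uniformly in probability. On the torus this follows from Gronwall's lemma, and for \eqref{sys} from the continuity of $F$.

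Apply the first bound in \eqref{CZ} conditionally on each step. It shows that the measure $\mu^k$ associated with $Z^k$ has a density of finite $L^{p'}$ norm $N_k$. It\^o's formula for $u=\cR_{a_0}f$ gives
\begin{equation}\label{ito}
\mu^k(f)=u(z)+\frac12\,\E\int_0^\infty e^{-t}\sum_{i,j}(a_t^k-a_0)_{ij}A_iA_ju(Z_t^k)\,dt .
\end{equation}
Thus $N_k\le C+C\eta N_k$, with $C$ independent of $k$. If $C\eta\le1/2$, then $N_k\le2C$, and so $\mu\in L^{p'}$.

For two solutions, subtract the identities \eqref{ito} written for $a$ itself. This gives $\|\mu_1-\mu_2\|_{p'}\le C\eta\|\mu_1-\mu_2\|_{p'}$, so $\mu_1=\mu_2$.
\end{proof}

\subsection{Doubling links}

We say that $F$ satisfies \A{D$^*$} if it is bounded and continuous and, for some $K$:
\begin{itemize}
\item[--] the first inequality of \eqref{D} holds for all balls $B\subset B'$ in $\R^d$;
\item[--] the second holds whenever $r'\le1$;
\item[--] $\osc_B(\xi\cdot F)\ge|\xi|/K$ for all unit balls $B$.
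\end{itemize}
The following estimate is proved in Appendix \ref{app}.

\begin{proposition}\label{prop}
Assume \A{D$^*$}. Let $L_0=\partial_t+F(v)\cdot\nabla_x+\Delta_v$ and $\cR=(1-L_0)^{-1}$. For all finite $p\ge p_0(d,N,K)$ and all $f\in C_c^\infty$,
\[
\|\cR f\|_\infty+\|D_v^2\cR f\|_p\le C\|f\|_p .
\]
Moreover $\partial_t\cR f$, $\nabla_x\cR f$, $\nabla_v\cR f$ and $D_v^2\cR f$ are bounded and continuous.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix a starting point $z$. Take a cube of small side $s$, centred at the $v$-component of $z$ and well inside a neighbourhood where \eqref{D} holds. If $\xi\cdot F$ is constant on the cube, then $\xi\cdot X$ is a known affine function of time until $V$ leaves the cube. We substitute such components into $a$ and discard them. We may thus assume that no nonzero $\xi$ has this property. If no component remains, the classical theorem applies.

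Let $\pi$ fold $\R^d$ onto the cube by reflections in its faces. This map is $1$-Lipschitz. For $r\le s$, the set $\pi(B(v,r))$ lies in $B(\pi(v),r)$ and contains a ball of radius $cr$. By \eqref{D}, the oscillation of $\xi\cdot F\circ\pi$ on $B(v,r)$ is therefore comparable to that of $\xi\cdot F$ on $B(\pi(v),r)$. For $r\ge s$ it is comparable to $|\xi|$. So $F\circ\pi$ satisfies \A{D$^*$}.

A linear change of $v$ reduces any constant $\bar a$ to $2\,\mathrm{Id}$. It preserves \A{D$^*$}, locally uniformly in $\bar a$. Hence Lemma \ref{perturb} applies to $F\circ\pi$ with $a_0=a(z)$. Near $z$, the matrix $a$ agrees with a continuous one that is everywhere within $\eta$ of $a_0$. This gives the hypothesis of Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
A semialgebraic function is monotone on each side of a point $v_0$, close to that point. If $\alpha_+(v_0)\ne\alpha_-(v_0)$, then \A{U} holds after changing the sign of $v$ or of $x$ if necessary, and Theorem \ref{T1} applies.

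If both orders are infinite, $F$ is constant near $v_0$ and \eqref{D} is trivial there. If both equal $\alpha<\infty$, the Puiseux expansions give $|F'(v)|\asymp|v-v_0|^{\alpha-1}$. Hence, near $v_0$,
\[
\osc_{B(v,r)}F\asymp r\,(|v-v_0|+r)^{\alpha-1}.
\]
For nested balls, the ratio of oscillations then lies between $c(r/r')^{\max(1,\alpha)}$ and $C(r/r')^{\min(1,\alpha)}$. So \A{D} holds when the orders agree everywhere, and Theorem \ref{T2} applies.
\end{proof}

\subsection{General vector fields}

We recall the estimates of Rothschild and Stein \cite[\S\S16--18]{RS76}. Let $L_0=Y_0+\sum_{i\ge1}Y_i^2$, where the smooth fields $Y_0,Y_1,\dots$ and their brackets span at every point. There is $s>0$ such that, for $1<p<\infty$, $\Omega'\Subset\Omega$ and smooth $u$,
\begin{equation}\label{RS}
\|u\|_{W^{s,p}(\Omega')}+\sum_{i,j\ge1}\|Y_iY_ju\|_{L^p(\Omega')}\le C\big(\|L_0u\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}\big).
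\end{equation}
See also \cite{BZ13}, which treats the second-order estimate with drift in detail.

For such fields on a torus, \eqref{RS} implies \eqref{CZ} for large $p$. Indeed, $u=(1-L_0)^{-1}f$ is smooth by H\"ormander's theorem \cite{Hor67}, and $W^{s,p}$ embeds compactly in $C^0$. The term $\|u\|_p$ can be removed by compactness, since $u=L_0u$ forces $u=0$ by the maximum principle.

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $z$, and choose coordinates $(y',y'')$ in which $S=\{y''=0\}$. The functions $A_iy''$ and $A_iA_jy''$ vanish on $S$, so they are $O(|y''|)$. By It\^o's formula and Gronwall's lemma, a solution from $z$ stays on $S$ until it leaves a small ball. If $k=\dim S$ is zero, local uniqueness follows.

Otherwise the restrictions of the $A_i$ to $S$ satisfy H\"ormander's condition near $z$. Identify such a neighbourhood in $S$ with a ball in $\mathbb T^k$, and multiply the fields by a cutoff $\zeta$ equal to $1$ near $z$. Add the noise fields $\psi\partial_1,\dots,\psi\partial_k$, where $\psi$ is smooth, vanishes near $z$, and is positive outside the interior of $\{\zeta=1\}$. The enlarged family satisfies H\"ormander's condition on $\mathbb T^k$.

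Lemma \ref{perturb} now applies with $a_0=a(z)\oplus\mathrm{Id}$. Near $z$, the matrix $a\oplus\mathrm{Id}$ agrees with a continuous one that is everywhere within $\eta$ of $a_0$. So the stopped problem from $z$ has a unique solution, and Lemma \ref{local} concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The class $\mathcal C_M$ is stable under products, derivatives and composition. It is also stable under solving ordinary differential equations \cite{Kom80}.

If the class is not quasianalytic, it contains a nonzero real $\phi$ with compact support, by the Denjoy--Carleman theorem. Then $F(v)=\int_{-\infty}^v\phi^2$ belongs to $\mathcal C_M$ and satisfies \A{U} at $\min\operatorname{supp}\phi$. Theorem \ref{T1} applies.

If the class is quasianalytic, we check \A{I} by Nagano's argument \cite{Nag66}; see also \cite{Fur20}. Let $Y$ and $Y'$ belong to the Lie algebra. The function
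\[
t\longmapsto(De^{tY}(z))^{-1}\,Y'(e^{tY}z)
\]
is of class $\mathcal C_M$. Its derivatives at $0$ are iterated brackets, so they lie in $\mathfrak g(z)$. By quasianalyticity, all its values lie in $\mathfrak g(z)$. Reversing the flow, we see that $De^{tY}(z)$ maps $\mathfrak g(z)$ onto $\mathfrak g(e^{tY}z)$.

Choose $Y_1,\dots,Y_k$ in the Lie algebra whose values form a basis of $\mathfrak g(z)$. The map $\Phi(s)=e^{s_1Y_1}\cdots e^{s_kY_k}z$ is an immersion near $0$. Its partial derivatives lie in $\mathfrak g(\Phi(s))$, which has dimension $k$, so they span that space. The image of $\Phi$ is the required $S$, and Theorem \ref{T3} applies.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop}}\label{app}

The semigroup of $L_0$ preserves Lebesgue measure, so it is a contraction on every $L^p$. It commutes with translations in $(t,x)$. For $f\in C_c^\infty$, all $(t,x)$-derivatives of $\cR f$ are therefore bounded and continuous. Since $F$ is bounded and H\"older continuous, elliptic regularity in $v$ gives the last assertion of the proposition.

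\paragraph{Step 1. The $L^2$ estimate.}
After a Fourier transform in $(t,x)$, we must study
\[
y-\Delta y-iQy=g,\qquad Q=\tau+\xi\cdot F,\qquad y\in H^2(\R^d).
\]
We use an auxiliary radius in the manner of Shen \cite{She95}. Put $\mathcal N(v,r)=1+\sup_{B(v,r)}|Q|$. For $\Lambda\ge1$, let $\rho_\Lambda(v)$ be the solution $r$ of $r^2\mathcal N(v,r)=\Lambda^2$, and let $\rho=\rho_1\le1$. These functions are $1$-Lipschitz, and $|Q|\le\rho^{-2}$. The first inequality in \eqref{D} gives
\begin{equation}\label{dbl}
\mathcal N(v,\theta r)\le C\theta^K\mathcal N(v,r)\quad(\theta\ge1),\qquad c\Lambda^{2/(K+2)}\rho\le\rho_\Lambda\le\Lambda\rho .
\end{equation}

We claim that on $B=B(v,\rho(v)/2)$,
\begin{equation}\label{FP}
\int_B\rho^{-2}|y|^2\le C\int_B\big(|\nabla y|^2+|y|^2+\rho^2|g|^2\big).
\end{equation}
To see this, rescale by $r=\rho(v)$. The potentials $\tilde Q(w)=r^2Q(v+rw)$ are bounded by $1$ on the unit ball. They are equicontinuous on $|w|\le1/2$, by the second inequality in \eqref{D}. By \eqref{dbl}, they satisfy $r^2+\sup_{|w|\le1/2}|\tilde Q|\ge c$.

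If \eqref{FP} failed, there would be rescaled functions of $L^2$ norm one for which the gradient, the rescaled source and $r$ all tend to zero. Along a subsequence they converge to a nonzero constant, and $\tilde Q$ converges uniformly to a nonzero function. The equation says that the product of these two limits is zero, a contradiction.

Let $\varpi=1/\rho_\Lambda$, which is bounded because $Q$ is. On each ball $B$ it varies by a factor at most $3$. Multiply \eqref{FP} by $\varpi(v)^2$ and sum over a cover of bounded overlap. With $J=\|\varpi\rho^{-1}y\|_2$, we get
\[
J^2\le C\int\varpi^2(|\nabla y|^2+|y|^2)+C\|g\|_2^2,
\]
where $C$ does not depend on $\Lambda$. Testing the equation against $\varpi^2\bar y$ and taking real parts gives
\[
\int\varpi^2(|\nabla y|^2+|y|^2)\le4\int|\nabla\varpi|^2|y|^2+2\int\varpi^2|g||y|\le4\sup(\rho/\rho_\Lambda)^2J^2+2\|g\|_2J .
\]
By \eqref{dbl}, the term in $J^2$ can be absorbed for a fixed large $\Lambda$. Using the equation once more,
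\begin{equation}\label{L2}
\|\rho^{-2}y\|_2+\|y\|_{H^2}\le C\|g\|_2 .
\end{equation}
In particular $D_v^2\cR$ is bounded on $L^2$. The constant in \eqref{L2} depends only on $d$ and on the constant $K$ in \eqref{D}.

\paragraph{Step 2. Cylinders and interior estimates.}
Let $E(v,r)$ be the interior of the convex hull of $\{F(w)-F(w'):w,w'\in B(v,r)\}$. Its support function is $\xi\mapsto\osc_{B(v,r)}(\xi\cdot F)$. For $z=(t,v,x)$, put
\[
\cQ_r(z)=\{|t'-t|<r^2,\ |v'-v|<r,\ x'-x-(t'-t)F(v)\in r^2E(v,r)\}.
\]
If $\cQ_r(z')$ meets $\cQ_r(z)$, then $\cQ_r(z')\subset\cQ_{Cr}(z)$. This is because $E(v,3r)$ contains $E(v',r)$, and its closure contains $F(v')-F(v)$. By \A{D$^*$},
\[
|\cQ_{2r}(z)|\le C|\cQ_r(z)|\quad(r>0),\qquad|\cQ_r(z)|\ge cr^{D}\quad(r\le1),
\]
where $D=2+d+N(K+2)$. So these cylinders define a space of homogeneous type.

We claim that there are $\theta_0,\alpha\in(0,1)$ with the following property. If $u=L_0u$ in $\cQ_r=\cQ_r(z)$, with $r\le1$, then for $\theta\le\theta_0$,
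\begin{equation}\label{int}
\sup_{\cQ_{\theta_0r}}\big(|u|+r^2|D_v^2u|\big)+\theta^{-\alpha}r^2\osc_{\cQ_{\theta r}}D_v^2u\le C\Big(\frac1{|\cQ_r|}\int_{\cQ_r}|u|^2\Big)^{1/2}.
\end{equation}

By John's theorem there is a matrix $T$ with $TB_1\subset E(v,r)\subset\sqrt N\,TB_1$. Use the coordinates $(s,w,y)$ given by
\[
t'=t+r^2s,\qquad v'=v+rw,\qquad x'=x+r^2sF(v)+r^2Ty .
\]
The equation becomes $r^2u=\tilde L_0u$ on $(-1,1)\times B_1\times B_1$, with the link $\tilde F(w)=T^{-1}(F(v+rw)-F(v))$. The cylinder $\cQ_{\theta r}$ is mapped into a ball of radius $C\theta$. The new link satisfies \eqref{D} in the ranges used in Step 1, and
\[
\tilde F(0)=0,\qquad|\xi|\le\osc_{B_1}(\xi\cdot\tilde F)\le\sqrt N|\xi| .
\]

For $|w|\le1$, it follows from \eqref{dbl} that
\[
1+|\tau|+|\xi|\le C\mathcal N(w,2)\le C\rho(w)^{-K-2}.
\]
Let $\|\cdot\|_{(k)}$ be the norm of $H^k_{s,y}L^2_w$, and let $\gamma=1/(K+2)$. From \eqref{L2} and the inequality $\|\nabla\phi\|_2^2\le\|\phi\|_2\|\Delta\phi\|_2$, we obtain, for $\phi$ supported in $|w|\le1$,
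\[
\|\phi\|_{(k+\gamma)}+\|\nabla_w\phi\|_{(k+\gamma)}\le C\|(1-\tilde L_0)\phi\|_{(k)} .
\]

We may assume that $u$ is smooth in $(s,y)$, by mollifying in these variables. For a cutoff $\zeta$,
\[
(1-\tilde L_0)(\zeta u)=\big((1-r^2)\zeta-\tilde L_0\zeta\big)u-2\nabla_w\zeta\cdot\nabla_wu .
\]
The coefficients on the right are smooth in $(s,y)$, uniformly in $w$. The energy inequality bounds $\nabla_wu$ locally in $L^2$. Iterating over nested cutoffs then bounds every $(s,y)$-derivative of $u$ locally in $L^2$.

Each such derivative solves $\Delta_wu=r^2u-\partial_su-\tilde F\cdot\nabla_yu$. Repeated elliptic $W^{2,p}$ estimates show that all of them are locally bounded and Lipschitz. Since $\tilde F$ has a uniform local H\"older bound, Schauder's estimate in $w$ gives \eqref{int}.

\paragraph{Step 3. The $L^p$ estimate.}
Let $|f|\le1$ have compact support, and fix $z$ and $r\le\theta_0$. Put $r_k=2^kr/\theta_0$, and let $n$ be the last index with $r_n\le1$. Split $f=f_0+\dots+f_{n+1}$, where $f_0$ is supported in $\cQ_{r_0}$, each $f_k$ with $1\le k\le n$ in $\cQ_{r_k}\setminus\cQ_{r_{k-1}}$, and $f_{n+1}$ outside $\cQ_{r_n}$.

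By Step 1 and doubling, the mean of $|D_v^2\cR f_0|^2$ over $\cQ_r$ is at most $C$. For $k\ge1$ we have $|\cR f_k|\le2r_k^2$. For $k\le n$ this comes from the time length of the support, and for $k=n+1$ from $r_{n+1}>1$. So \eqref{int}, applied in $\cQ_{r_{k-1}}$, gives
\[
\osc_{\cQ_r}D_v^2\cR f_k\le C2^{-k\alpha}.
\]
The mean oscillation of $D_v^2\cR f$ over $\cQ_r$ is therefore at most $C$.

For $r=\theta_0$, the same argument bounds the mean of $|D_v^2\cR f|$ itself. A covering argument extends this bound to all larger cylinders. Hence $D_v^2\cR$ maps $L^\infty$ to BMO. On a space of homogeneous type, an operator that is bounded on $L^2$ and from $L^\infty$ to BMO is bounded on $L^p$ for $2\le p<\infty$ \cite{CW77}.

\paragraph{Step 4. The pointwise estimate.}
Let $f\in C_c^\infty$ and $r_k=2^{-k}$. Let $f_k$ be the restriction of $f$ to $\cQ_{r_{k-1}}(z)\setminus\cQ_{r_k}(z)$ for $k\ge1$, and let $f_0$ be its restriction to the complement of $\cQ_1(z)$.

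For $k\ge1$, only times up to $5r_k^2$ contribute to $\cR f_k$ on $\cQ_{r_k}$. Thus $\|\cR f_k\|_{L^p(\cQ_{r_k})}\le5r_k^2\|f\|_p$, and this also holds for $k=0$. By \eqref{int}, almost everywhere on $\cQ_{\theta_0r_n}(z)$,
\[
|\cR f|\le C\sum_{k=0}^nr_k^{2-D/p}\|f\|_p+2r_n^2\|f\|_\infty .
\]
Take $p>\max(2,D/2)$ and let $n\to\infty$. Since $\cR f$ is continuous, $|\cR f(z)|\le C\|f\|_p$. \qed

\end{document}
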